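\documentclass[letterpaper,11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[DIV=12]{typearea}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{question}[proposition]{Open problem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Hammersley dynamics of GUE corners]{Hammersley dynamics of the GUE corners
process and reflected Brownian motions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Petrov and Tikhonov showed that a sweep of exponential jumps translates the
GUE corners process perturbed by an arithmetic progression with step $\alpha$.
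They asked whether this operation has a limit as $\alpha\to0$, and whether it
acts on whole trajectories of reflected Brownian motions. We answer both
questions.

The limit is a Hammersley type dynamics on infinite interlacing arrays. We
classify all laws that it translates at a given positive speed. The extreme
ones are indexed by nondecreasing sequences of heights at infinity, each of
them attracts all arrays with the same heights, and the zero sequence gives
the GUE corners process. On trajectories, the limit is a Markov process of
random root operators whose first coordinate is the stationary horizon. As a
consequence, a Busemann increment of the directed landscape, viewed as a
function of the direction, is a tagged particle of the Hammersley dynamics.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Exponential jumps in continuous time}

Let $G$ be an infinite GUE matrix, with standard real Gaussian entries on the
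diagonal and standard complex Gaussian entries above it. Fix $t>0$ and
$\alpha\ge0$, and let $y^k_1\le\dots\le y^k_k$ be the eigenvalues of the
$k\times k$ corner of
\begin{equation}\label{eq:matrix}
\sqrt t\,G+t\cdot\mathrm{diag}(0,-\alpha,-2\alpha,\ldots).
\end{equation}
They form an \emph{array}, by which we mean a family
$y=(y^k_j)_{1\le j\le k<\infty}$ of real numbers with
$y^{k+1}_j\le y^k_j\le y^{k+1}_{j+1}$. Denote its law by $\M^\alpha_t$. The law
$\M_t:=\M^0_t$ is the \emph{GUE corners process}. We call $k$ the \emph{level},
and we call the nonincreasing sequence $y_j=(y^k_j)_{k\ge j}$ the $j$-th
\emph{line}. The lowest position that the interlacing allows for $y^k_j$ is
\[
\ell^k_j:=y^{k+1}_j\vee y^{k-1}_{j-1},\qquad\text{where } y^{k-1}_0:=-\infty.
\]

For $\alpha>0$, a \emph{sweep} visits the levels $k=1,2,\dots$ in this order and
replaces each $y^k_j$ by $y^k_j\wedge(\ell^k_j+\mathcal E)$, with a new
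exponential random variable $\mathcal E$ of rate $k\alpha$ every time. Petrov
and Tikhonov \cite{PT} proved that a sweep turns $\M^\alpha_t$ into its translate
by $-\alpha t$. They left two problems open. One is to lift the sweep to
trajectories of reflected Brownian motions \cite[Open problem 1.5]{PT}. The other
is to make sense of the limit $\alpha\to0$ \cite[Open problem 1.6]{PT}.

We begin with the second problem. In $\lfloor\tau/\alpha\rfloor$ sweeps one
expects to see the following rule: at rate $k(y^k_j-\ell^k_j)$, the particle
$y^k_j$ jumps to a uniform point of $[\ell^k_j,y^k_j]$. The obstacle noted in
\cite{PT} is that these rates are unbounded, while each level depends on all
higher ones.

Let $\Pi^k_j$ be independent Poisson processes on $\R\times(0,\infty)$ with
intensity $k$. We refer to them as the \emph{noise}. A \emph{solution} started
at time $s$ is a family of arrays $y(\tau)$, $\tau\ge s$, such that
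\begin{equation}\label{eq:dyn}
y^k_j(\tau)=y^k_j(s)\wedge
\inf\bigl\{\ell^k_j(\sigma-)+d:\ (\sigma,d)\in\Pi^k_j,\ s<\sigma\le\tau\bigr\}.
\end{equation}
This is the jump rule above, and we call it the \emph{Hammersley dynamics}. The
first $J$ lines evolve autonomously for every $J$.

\begin{theorem}\label{thm:exist}
\begin{enumerate}
\item Almost surely, a solution defined for all $\tau\ge0$ exists if and only if
$y^k_1(0)/k\to0$ as $k\to\infty$. In this case it is unique.
\item As $\alpha\to0$, the result of $\lfloor\tau/\alpha\rfloor$ sweeps applied
to such an array converges in distribution to $y(\tau)$. The same holds if the
sweeps start from $\M^\alpha_t$ and the solution starts from $\M_t$.
\item If $y(0)$ has law $\M_t$, then $y(\tau)\overset{d}{=}y(0)-t\tau$ for all
$\tau\ge0$.
\end{enumerate}
\end{theorem}

\subsection{Travelling waves}

A law $\nu$ on arrays with $y^k_1/k\to0$ is a \emph{travelling wave of speed $t$}
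if, for the solution started from $\nu$, the array $y(\tau)+t\tau$ has law $\nu$
for all $\tau$. The GUE corners process is one example. Our main result finds
all of them, and it shows that the dynamics creates the GUE statistics from
deterministic initial data.

Fix $t>0$. An array has \emph{heights} $\gamma=(\gamma_1\le\gamma_2\le\dots)$ if
\[
\lim_{k\to\infty}\bigl(y^k_j+2\sqrt{kt}\bigr)=\gamma_j\in\R
\qquad\text{for every } j .
\]
Every nondecreasing sequence occurs, for example for
$y^k_j=\gamma_j-2\sqrt{(k-j+1)t}$.

\begin{theorem}\label{thm:waves}
Let $t>0$.
\begin{enumerate}
\item For every nondecreasing real sequence $\gamma$ there is a unique travelling
wave $\nu_\gamma$ of speed $t$ with heights $\gamma$. For the zero sequence it is
the GUE corners process $\M_t$.
\item If $y(0)$ is any array with heights $\gamma$, then $y(\tau)+t\tau$ converges
in distribution to $\nu_\gamma$ as $\tau\to\infty$.
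\item Every travelling wave of speed $t$ is a mixture of the laws $\nu_\gamma$,
and the mixing measure is unique.
\end{enumerate}
\end{theorem}

Part (3) assumes no moment bounds and no Gibbs property. Showing that the
heights exist is the main step of its proof.

\subsection{Trajectories of reflected Brownian motions}

Let $B_1,B_2,\dots$ be independent Brownian motions started from $0$, with unit
variance and possibly with drifts. We call them \emph{rows}. Put $X_1=B_1$, and
let $X_k$ be $B_k$ reflected down off $X_{k-1}$:
\begin{equation}\label{eq:refl}
X_k(u)=\min_{0\le s\le u}\bigl\{X_{k-1}(s)+B_k(u)-B_k(s)\bigr\}.
\end{equation}
The families $X$ and $B$ determine each other almost surely. The next theorem
solves the first problem of \cite{PT}.

\begin{theorem}\label{thm:path}
Let $B_k$ have drift $-(k-1)\alpha$, where $\alpha>0$. There are continuous
processes $e_1,e_2,\dots$, given by explicit functionals of $B$, such that
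\[
X'_k(s):=X_{k+1}(s)+e_k(s)\wedge\bigl(X_k(s)-X_{k+1}(s)\bigr)
\]
has the following properties.
\begin{enumerate}
\item As processes in $(k,s)$, we have $X'_k(s)\overset{d}{=}X_k(s)-\alpha s$.
\item For each fixed $t$, the $e_k(t)$ are independent exponential random
variables of rates $k\alpha$, and they are independent of $(X(s))_{s\le t}$.
\end{enumerate}
\end{theorem}

Thus, at every fixed time, the map $X\mapsto X'$ is the sweep of the first line.
This map also has a limit as $\alpha\to0$. To describe it, fix a horizon $t$. For
$d\ge0$ let $\beta=B_k-B_{k+1}$ and
\begin{equation}\label{eq:root}
m(s)=\min_{[s,t]}\beta\wedge(\beta(t)-d),\qquad
R^d_k\colon(B_k,B_{k+1})\mapsto\bigl(B_k-m+m(0),\ B_{k+1}+m-m(0)\bigr).
\end{equation}
This is a continuous root operator of the Littelmann path model. It acts
trivially unless $d<\beta(t)-\min_{[0,t]}\beta$.

\begin{theorem}\label{thm:pathlimit}
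Start from driftless rows on $[0,t]$. There is a Markov process
$\tau\mapsto(B^\tau_k)_{k\ge1}$ in which $R^d_k$ is applied at every point
$(\tau,d)\in\Pi^k_1$, and each row changes finitely many times on bounded
intervals. It is the limit in distribution of $\lfloor\tau/\alpha\rfloor$
iterations of the map from Theorem~\ref{thm:path}. Let $X^\tau$ be built from
$B^\tau$ by \eqref{eq:refl}. Then:
\begin{enumerate}
\item For each $\tau$, the rows $B^\tau_k$ are independent Brownian motions with
drift $-\tau$. In particular, $X^\tau_k(s)\overset{d}{=}X^0_k(s)-\tau s$ as
processes in $(k,s)$.
\item For each $s\in(0,t]$, the process $\tau\mapsto(X^\tau_k(s))_{k\ge1}$ has the
law of the first line of the Hammersley dynamics started from $\M_s$.
\item As processes in $(\tau,s)$, we have
$B^\tau_1(s)\overset{d}{=}2^{-1/2}\,\mathcal G_{\tau/\sqrt2}(-s)$, where
$\mathcal G$ is the stationary horizon.
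\end{enumerate}
\end{theorem}

\subsection{Busemann functions of the directed landscape}

The stationary horizon $\mathcal G_\xi(x)$ \cite{Bus,SS} is recalled in
Section~\ref{sub:SH}. By \cite{BSS}, it is the law of the Busemann process of the
directed landscape along a fixed time line. Here $\xi$ is the direction and $x$
is the spatial coordinate. Theorem~\ref{thm:pathlimit} exhibits its dependence on
$\xi$ as one coordinate of a Markov process.

Let $w_m(s,\tau)$ be the least value of $d_1+\dots+d_m$ over points
$(\sigma_l,d_l)\in\Pi^l_1$ with $\tau\ge\sigma_1>\dots>\sigma_m>s$, and put
$w_0=0$.

\begin{corollary}\label{cor:SH}
For $t>0$ and $\tau\in\R$, the limit
\[
Y(\tau)=\lim_{T\to\infty}\ \min_{m\ge0}
\Bigl\{tT-2\sqrt{(m+1)t}+w_m(-T,\tau)\Bigr\}
\]
exists in probability. The process $Y$ is the particle $y^1_1$ in the travelling
wave $\M_t$, and
$(\mathcal G_\xi(-t))_{\xi\in\R}\overset{d}{=}(\sqrt2\,Y(\sqrt2\,\xi))_{\xi\in\R}$.
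\end{corollary}

\subsection{Related work}

The jump rule for one line, with a rate that does not depend on the label, is
the Hammersley process \cite{AD}. Toninelli \cite{Ton} constructed a translation
invariant two-dimensional lattice version and showed that the dimer Gibbs
measures are stationary for it. Rates proportional to the label appear in the
work of Petrov and Saenz on TASEP \cite{PS1}, where only finitely many particles
can move at any moment. The same authors couple trajectories of discrete
particle systems in \cite{PS2}.

The root operators and their relation to Pitman's transform are due, in this
continuous form, to Biane, Bougerol and O'Connell \cite{BBO1,BBO2}.
Theorem~\ref{thm:path} is a short consequence of this calculus and of the
Brownian Burke theorem \cite{HW,OY}. Reordering rows in order to compute Busemann
functions is an idea of \cite{DV,BEMSS}. In particular, Dauvergne and Vir\'ag
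\cite{DV} construct a deterministic flow on sequences of two-sided Brownian
motions, the Busemann shear, which changes their drift. We expect the process of
Theorem~\ref{thm:pathlimit} to be this flow observed on a bounded interval, but we
neither prove nor use this. What the theorem adds is the Markov jump description
and the link with the Hammersley dynamics. For a single edge in exponential last
passage percolation, the dependence on the direction was found by Fan and
Sepp\"al\"ainen \cite{FS}.

Solutions started in the distant past and crossings of geodesics are standard
tools for one-dimensional growth models, see \cite{CP,BCK}. They apply to our
first line. The other lines are blocked by the lines below them and need a
separate argument.

\subsection{Remaining questions}

In \cite{PT} it is suggested that $X_1-X'_1$ might be a sticky Brownian motion. In
our construction this difference is nondecreasing, and we do not construct a
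sticky coupling. Our results on trajectories concern the first line, as does the
problem in \cite{PT}. Finally, the travelling waves are obtained as limits and
not by formulas.

\begin{question}
Find a matrix model or an explicit density for $\nu_\gamma$ when $\gamma$ is not
constant.
\end{question}

\section{GUE corners process and reflected Brownian motions}

This section collects the known results that we use.

\subsection{Matrix model}

\begin{proposition}[{\cite[Theorem 5.2]{PT}}]\label{prop:PT}
For $\alpha>0$, a sweep applied to an array $y$ with law $\M^\alpha_t$ produces an
array with the law of $y-\alpha t$.
\end{proposition}

Rigidity of eigenvalues \cite[Theorem 2.2]{EYY} implies that for all fixed $j$,
$\eps>0$ and $A$,
\begin{equation}\label{eq:rigid}
\M_t\bigl(|y^k_j+2\sqrt{kt}|>\eps\bigr)=O(k^{-A}).
\end{equation}
Hence $\M_t$ is supported on arrays with zero heights.

\subsection{Reflected Brownian motions}

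If the rows are driftless, then $(X_k(t))_{k\ge1}$ has the law of the first line
under $\M_t$ \cite{War}. We also need the Brownian Burke theorem, with time
reversed.

\begin{proposition}[\cite{HW,OY}]\label{prop:burke}
Let $f,g$ be independent Brownian motions on $[0,\infty)$ with drifts $a>b$. Put
$m(s)=\inf_{r\ge s}(f-g)(r)$. Then $f-m+m(0)$ and $g+m-m(0)$ are independent
Brownian motions with drifts $b$ and $a$, respectively. They are independent of
$-m(0)$, which is exponential with rate $a-b$.
\end{proposition}

\subsection{Stationary horizon}\label{sub:SH}

For functions on $\R$, put
\[
\Psi(f,g)(x)=f(x)+\sup_{u\le x}(g-f)(u)-\sup_{u\le0}(g-f)(u).
\]
Let $\xi_1<\dots<\xi_n$, and let $f_i$ be independent two-sided Brownian motions
with variance $2$ and drifts $2\xi_i$. The stationary horizon is the process with
the finite-dimensional distributions \cite{Bus,SS,BSS}
\begin{equation}\label{eq:SH}
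(\mathcal G_{\xi_i})_{i\le n}\overset{d}{=}
\Bigl(\Psi\bigl(f_1,\Psi(f_2,\dots,\Psi(f_{i-1},f_i)\dots)\bigr)\Bigr)_{i\le n},
\end{equation}
where the first entry is $f_1$.

\section{Hammersley dynamics on interlacing arrays}

In this section we prove Theorem~\ref{thm:exist}. We always work on the event that
no two points of the noise have the same time coordinate.

\subsection{Chains}

A \emph{chain} on line $j$ from level $k$ to level $m$ is a sequence of points
$(\sigma_l,d_l)\in\Pi^l_j$, $l=k,\dots,m$, with $\sigma_k>\dots>\sigma_m$. Its
\emph{weight} is $\sum d_l$.

\begin{lemma}\label{lem:chains}
Fix $j$, and consider chains in a given time interval of length $T$. Almost
surely, for all large $m$:
\begin{enumerate}
\item[(a)] every chain on line $j$ from a level $k\le m/2$ to level $m$ has weight
greater than $m/(50T)$;
\item[(b)] some chain on line $1$ from level $1$ to level $m$ has weight at most
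$10m/T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $n=m-k+1$. The expected number of chains from $k$ to $m$ with weight at most
$D$ is
\[
\frac{m!}{(k-1)!}\,\frac{T^n}{n!}\,\frac{D^n}{n!}\le2^m\Bigl(\frac{eTD}{n}\Bigr)^n.
\]
For $D=m/(50T)$ and $n\ge m/2$ this is at most $2^m(e/25)^{m/2}\le(2/3)^m$. The
Borel--Cantelli lemma gives (a).

For (b), take disjoint time slots of lengths $T/(2\sqrt{lm})$, $l=1,\dots,m$,
ordered from the latest to the earliest. They fit into the interval. In the
$l$-th slot choose the point of $\Pi^l_1$ with the least $d$. The weight of this
chain has mean at most $4m/T$ and variance at most $4m(1+\log m)/T^2$. By
Chebyshev's inequality and Borel--Cantelli, it is at most $5m/T$ for all large
$m$ that are powers of two. For other $m$, use an initial part of the chain for
the next power of two.
\end{proof}

\subsection{Truncation}

We realize the sweeps with the same noise. The $r$-th sweep takes place at time
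$r\alpha$, and for $y^k_j$ it uses the least $d$ among the points of $\Pi^k_j$
with times in $((r-1)\alpha,r\alpha]$. This variable is exponential with rate
$k\alpha$, as required.

The \emph{$n$-truncation} $y^{(n)}$ of either evolution, continuous or by sweeps,
is obtained by freezing all levels above $n$. Its moving particles stay in a
bounded interval, so only finitely many points of the noise matter up to a given
time. Each update is a nondecreasing function of the array. Hence
$y\le y^{(n)}$, and $y^{(n)}$ decreases with $n$. Below, an \emph{evolution} is a
solution of \eqref{eq:dyn}, a sequence of sweeps, or a truncation of one of these.

\begin{lemma}\label{lem:local}
Fix $k,j,T$. Let $y$ be an evolution with $y^k_j(0)\le C$ and
$y^m_1(T)\ge-m/(100T)-C$ for all $m$. Then $y^k_j$ agrees on $[0,T]$ with its
$n$-truncation for all $n\ge n_0$, where $n_0$ depends only on $k,j,T,C$ and the
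noise.
\end{lemma}

\begin{proof}
Choose $K$ so that for $m\ge K$, Lemma~\ref{lem:chains}(a) holds on the first $j$
lines and $2C+(m+1)/(100T)\le m/(50T)$. Put $n_0=2^j(K\vee k)$.

Call a particle \emph{discrepant} at some moment if it is strictly lower in $y$
than in $y^{(n)}$. Suppose that a particle on a level at most $n$ is discrepant.
Its position in $y$ equals $\ell+d$ for the point $(\sigma,d)$ used in its last
jump. After the same update its position in $y^{(n)}$ was at most $\ell^{(n)}+d$,
so $\ell^{(n)}>\ell$ at that update. Therefore one of the two neighbours that
define $\ell$ was discrepant. In $y$, this neighbour was lower than our particle
by at least $d$.

Start from a discrepancy of $y^k_j$ and repeat this step. Each step either moves
one level up on the same line, or moves one level down and to the previous line.
There are at most $j-1$ steps of the second kind. A run of steps of the first
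kind that uses the levels $k',\dots,m$ gives a chain. For sweeps this is so
because level $l$ is updated before level $l+1$, and thus each such step passes
to an earlier sweep. The weight of the chain is at most
\[
y^k_j(0)-y^{m+1}_1(T)\le 2C+(m+1)/(100T).
\]
By the choice of $K$, we get $m+1\le K\vee2k'$. So all runs are finite and the
procedure never goes above level $n_0$. For $n\ge n_0$ it can therefore always be
continued, yet it consists of at most $j$ finite runs. This is a contradiction.
\end{proof}

The hypothesis at time $T$ can be checked as follows. In a truncated evolution or
a sequence of sweeps, tracing the last jumps gives
$y^k_1(T)=y^{m+1}_1(0)+(\text{weight of a chain from $k$ to $m$})$, where the
chain may be empty. Let Lemma~\ref{lem:chains}(a) hold for $m\ge K_0$.
Considering the cases $m\ge2k\vee K_0$ and $m<2k\vee K_0$ separately, we see that
\begin{equation}\label{eq:apriori}
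y^m_1(0)\ge-\frac m{200T}-C\ \ \text{for all }m
\quad\Longrightarrow\quad
y^k_1(T)\ge-\frac k{100T}-C-\frac{K_0}{200T}\ \ \text{for all }k.
\end{equation}

\subsection{Construction and the limit $\alpha\to0$}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Let $y^k_1(0)/k\to0$. By \eqref{eq:apriori} and Lemma~\ref{lem:local}, each entry
of $y^{(n)}$ on $[0,T]$ does not depend on $n$ for large $n$. The limit solves
\eqref{eq:dyn}.

Conversely, let $y$ be any solution on $[0,\infty)$. By \eqref{eq:dyn} and
Lemma~\ref{lem:chains}(b), for rational $\tau$ and $T$ and all large $m$,
\[
y^1_1(\tau+T)\le y^{m+1}_1(\tau)+10m/T .
\]
Since $T$ is arbitrary and $y^m_1\le y^1_1$, we get $y^m_1(\tau)/m\to0$. In
particular, the condition on $y(0)$ is necessary. Moreover,
Lemma~\ref{lem:local} now shows that $y$ is the limit of its truncations. This
proves (1).

For the second claim of (2), build the initial arrays $y^\alpha(0)$ from one
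matrix $G$ by \eqref{eq:matrix}. Weyl's inequality gives
\[
y^{0,m}_j(0)-m\alpha t\le y^{\alpha,m}_j(0)\le y^{0,m}_j(0).
\]
By \eqref{eq:rigid}, the hypothesis of \eqref{eq:apriori} holds for all small
$\alpha$ with one random constant $C$. Hence a given entry agrees with its
$n$-truncation both for the solution and for the sweeps, with $n$ independent of
$\alpha$. For small $\alpha$, the finitely many points that matter for this
truncation fall into different sweeps. The two truncated evolutions then apply the
same updates in the same order. The updates are $1$-Lipschitz in the supremum
norm, so the entry converges almost surely. The first claim of (2) is the same
argument with a fixed initial array.

Sweeps commute with translations. By Proposition~\ref{prop:PT},
$\lfloor\tau/\alpha\rfloor$ sweeps translate $\M^\alpha_t$ by
$-\alpha t\lfloor\tau/\alpha\rfloor$. Letting $\alpha\to0$ gives (3).
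\end{proof}

\section{Travelling waves}

In this section we prove Theorem~\ref{thm:waves}. All solutions are driven by the
same noise.

\subsection{Forgetting the initial condition}

The dynamics preserves the entrywise order on the first $J$ lines, because its
truncations do. It is clear from \eqref{eq:dyn} that if $y$ is a solution, then so
are $y+c$ and $y\wedge c$ for every constant $c$. Consequently:
\begin{equation}\label{eq:compare}
\text{if $y\wedge c\le\hat y+\eps$ on the first $J$ lines at some time, then this
holds at all later times.}
\end{equation}

The \emph{free line} $j$ is the system $x=(x^k)_{k\ge j}$ that follows
\eqref{eq:dyn} with the noise $\Pi^k_j$ and with $\ell^k_j$ replaced by
$x^{k+1}$. It is a copy of the first line restricted to the levels $k\ge j$, so
everything we prove for the first line applies to it. If $x\le y_j$ at some time,
then this remains true at later times.

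A family of random arrays has heights $\gamma$ \emph{uniformly} if for all $j$ and
$\eps>0$,
\[
\PP\Bigl(\sup_{k\ge K}|y^k_j+2\sqrt{kt}-\gamma_j|>\eps\Bigr)\to0
\qquad\text{as }K\to\infty,
\]
uniformly over the family. We allow $\gamma$ to be random. Note that the largest
entry on the first $J$ lines is $y^J_J$.

\begin{lemma}\label{lem:forget}
Let the families $z_T$ and $\hat z_T$ have heights $\gamma\le\hat\gamma$ uniformly
on the first $J$ lines. Let $y$ and $\hat y$ be the solutions started at time $-T$
from $z_T+tT$ and $\hat z_T+tT$. Suppose that $\hat y^J_J(0)$ is tight from above
as $T\to\infty$. Then the supremum of $(y(0)-\hat y(0))^+$ over the first $J$
lines tends to $0$ in probability.
\end{lemma}

\begin{proof}
Given $\eps>0$, choose $K$ and then $C$, independent of $T$, such that the
following holds on the first $J$ lines with probability at least $1-\eps$. On the
levels $k\ge K$ we have $z_T\le\hat z_T+\eps$, and on the levels $k\le K$ we have
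$\hat z_T\ge-C$. Then $z_T\wedge(-C)\le\hat z_T+\eps$ on all levels. By
\eqref{eq:compare},
\[
y(0)\wedge(tT-C)\le\hat y(0)+\eps .
\]
With high probability the right-hand side is less than $tT-C$ for large $T$, and
then the minimum can be dropped.
\end{proof}

\begin{lemma}\label{lem:uniform}
If $y(0)$ is an array with heights $\gamma$, then the family $y(\tau)+t\tau$,
$\tau\ge0$, has heights $\gamma$ uniformly. For the first $J$ lines this needs the
assumption only on those lines.
\end{lemma}

\begin{proof}
Fix $j$ and $\eps$. Let $g$ be a solution started from $\M_t$, and let $f$ be the
free line $j$ started from $(g^k_1(0))_{k\ge j}$. By \eqref{eq:rigid}, almost
surely there is $c$ such that at time $0$,
\[
y\wedge c\le g+\gamma_j+\eps\ \ \text{on the first $j$ lines},\qquad
(f+\gamma_j-\eps)\wedge c\le y_j .
\]
These inequalities persist. There is a random $K$ such that $g^k_j+\gamma_j+\eps$
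and $f^k+\gamma_j-\eps$ are below $c$ for $k\ge K$ at time $0$, and hence at all
times. Therefore
\[
f^k(\tau)+\gamma_j-\eps\le y^k_j(\tau)\le g^k_j(\tau)+\gamma_j+\eps
\qquad\text{for all }k\ge K,\ \tau\ge0 .
\]
By Theorem~\ref{thm:exist}(3), the laws of $f(\tau)+t\tau$ and $g(\tau)+t\tau$ do
not depend on $\tau$. They have zero heights, and the claim follows.
\end{proof}

\begin{proposition}\label{prop:pullback}
For each $\gamma$ there is a solution $y^\gamma(\tau)$, $\tau\in\R$, which is a
function of the noise up to time $\tau$, such that $y^\gamma(\tau)+t\tau$ is
stationary and has heights $\gamma$. If $z$ is any array with heights $\gamma$,
then the solution started at time $-T$ from $z+tT$ converges to $y^\gamma(\tau)$
in probability as $T\to\infty$, uniformly on each line.
\end{proposition}

\begin{proof}
Denote this solution by $y^{[T]}$. Apply Lemma~\ref{lem:forget} with $\hat z_T$
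distributed as $\M_t$ translated by $\gamma_J$. It shows that the first $J$ lines
of $y^{[T]}(0)$ are tight from above. By Lemma~\ref{lem:uniform}, the arrays
$y^{[T']}(-T)-tT$ with $T'\ge T$ have heights $\gamma$ uniformly. Applying
Lemma~\ref{lem:forget} in both directions, we find that $y^{[T]}(0)$ is Cauchy in
probability in the supremum norm on the first $J$ lines. By the same lemma, the
limit does not depend on $z$. It has heights $\gamma$ because the convergence is
uniform.

The argument applies at every time $\tau$. The dynamics does not increase the
supremum distance on the first $J$ lines, so the limits form a solution.
Stationarity follows from that of the noise.
\end{proof}

Let $\nu_\gamma$ be the law of $y^\gamma(0)$. Shifting time in
Proposition~\ref{prop:pullback} gives Theorem~\ref{thm:waves}(2). This implies the
uniqueness in part (1). Since $\M_t$ is a travelling wave with zero heights, part
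(1) is proved.

From now on, $g$ denotes $y^\gamma$ with $\gamma\equiv0$. We denote by $f_{j,s}$
the analogous stationary solution of the free line $j$, with zero height and with
speed $s>0$ in place of $t$. Almost surely, for every $C$,
\begin{equation}\label{eq:U}
\sup_{|\sigma|\le C\sqrt l}\bigl|g^l_j(\sigma)+t\sigma+2\sqrt{lt}\bigr|\to0,\qquad
\sup_{|\sigma|\le C\sqrt l}\bigl|f^l_{j,s}(\sigma)+s\sigma+2\sqrt{ls}\bigr|\to0
\end{equation}
as $l\to\infty$. Indeed, for times on a grid of mesh $\eps$ this follows from
\eqref{eq:rigid} and a union bound. Between the grid points the particles move
monotonically.

\subsection{Stationary solutions for one line}

\begin{lemma}\label{lem:free}
Let $x(\tau)$, $\tau\in\R$, be a solution of the free line $j$ such that the law of
$x(\tau)+t\tau$ does not depend on $\tau$. Then $x=f_{j,t}+\gamma$ almost surely,
for some random constant $\gamma$.
\end{lemma}

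\begin{proof}
Write $f_s=f_{j,s}$, where $s$ is rational or equal to $t$.

\emph{Step 1: geodesics.} Each $x^k(\tau)$ tends to $+\infty$ as $\tau\to-\infty$.
Given $(k,\tau)$, put $\sigma_{k-1}=\tau$, and let $\sigma_l$ be the time of the
last jump of $x^l$ up to time $\sigma_{l-1}$. The \emph{$x$-geodesic} from
$(k,\tau)$ runs backward in time and stays on level $l$ during
$[\sigma_l,\sigma_{l-1}]$.

For any other solution $\hat x$, the difference $x-\hat x$ does not increase along
this path. Indeed, while the path stays on one level, $x$ is constant and $\hat x$
can only increase. When the path changes level through a point $(\sigma,d)$, $x$
decreases by exactly $d$ and $\hat x$ decreases by at most $d$.

Let $\tau<\tau'$, and suppose that on some level the $x$-geodesic from $(k,\tau')$
is earlier than the $\hat x$-geodesic from $(k,\tau)$. Then the two paths have a
common point. Comparing the values at that point, we obtain
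\begin{equation}\label{eq:cross}
(x-\hat x)^k(\tau)\le(x-\hat x)^k(\tau').
\end{equation}

\emph{Step 2: directions for $f_s$.} Along an $f_s$-geodesic,
$f^{l+1}_s(\sigma_l)$ is bounded above. By \eqref{eq:U},
$f_s^{l+1}(-3\sqrt{l/s})\to+\infty$, so $|\sigma_l|\le3\sqrt{l/s}$ for large $l$.
For $s'\ne s$ the difference $(f_s-f_{s'})^{l+1}(\sigma_l)$ is bounded above too.
Now \eqref{eq:U} gives
\[
(s-s')\,\frac{|\sigma_l|}{\sqrt l}\le2(\sqrt s-\sqrt{s'})+o(1).
\]
Letting $s'\to s$ from both sides, we find that
$|\sigma_l|/\sqrt l\to1/\sqrt s$.

\emph{Step 3: directions for $x$.} Suppose that the $x$-geodesic from $(k,\tau')$
has $\limsup|\sigma_l|/\sqrt l>1/\sqrt s$ for some rational $s<t$. By Step 2 and
\eqref{eq:cross}, the difference $(x-f_s)^k(\tau)$ is bounded above for
$\tau<\tau'$. But it tends to $+\infty$ in probability as $\tau\to-\infty$, so this
event has probability zero.

Similarly, suppose that the $x$-geodesic from $(k,\tau)$ has
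$\liminf|\sigma_l|/\sqrt l<1/\sqrt s$ for some rational $s>t$. Then
\eqref{eq:cross}, with the two solutions exchanged, shows that
$(f_s-x)^k(\tau')$ is bounded below for $\tau'>\tau$. But it tends to $-\infty$ in
probability. Hence almost surely all $x$-geodesics satisfy
$|\sigma_l|/\sqrt l\to1/\sqrt t$.

\emph{Step 4: conclusion.} Fix $k$ and $\tau<\tau'$, and write
$\Delta x=x^k(\tau)-x^k(\tau')$. For rational $s<t<s'$, the directions found above
and \eqref{eq:cross} give
\[
\Delta f_s\le\Delta x\le\Delta f_{s'} .
\]
The same bounds hold for $\Delta f_t$. Since $\E\,\Delta f_s=s(\tau'-\tau)$, we get
$\Delta x=\Delta f_t$ almost surely. Thus $x^k-f^k_t$ is constant in time. In
particular $x^k$ and $f^k_t$ jump at the same points of the noise, and at such a
point we read off $x^k-f^k_t=x^{k+1}-f^{k+1}_t$.
\end{proof}

\subsection{Existence of the heights}

\begin{proposition}\label{prop:heights}
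A travelling wave of speed $t$ is supported on arrays that have heights.
\end{proposition}

\begin{proof}
Extend the process to a solution $y(\tau)$, $\tau\in\R$, such that $y(\tau)+t\tau$
is stationary jointly with the noise. The first line has a height by
Lemma~\ref{lem:free}.

Suppose that the first $j-1$ lines have heights $\gamma_1,\dots,\gamma_{j-1}$. By
Lemma~\ref{lem:uniform} these do not depend on time, and by stationarity they hold
uniformly for the family $y(\tau)+t\tau$. Lemma~\ref{lem:forget}, applied at an
arbitrary time in place of $0$, yields
\begin{equation}\label{eq:obstacle}
y_{j-1}(\tau)\le g_{j-1}(\tau)+\gamma_{j-1}\qquad\text{for all }\tau .
\end{equation}

\emph{Lower bound.} Let $x^{[T]}$ be the free line $j$ started at time $-T$ from
$y_j(-T)$. Then $x^{[T]}\le y_j$, and therefore $x^{[T]}$ decreases with $T$.
Denote the limit by $x$. We have $y^k_j\ge y^{k-1}_{j-1}$, and the latter sequence
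has height $\gamma_{j-1}$. So Lemma~\ref{lem:forget} for the free line gives
$x\ge f_{j,t}+\gamma_{j-1}$. In particular $x$ is finite.

On a bounded time interval only finitely many points of $\Pi^k_j$ can move
$x^{[T],k}$, for all $T$ together. Hence $x$ is a solution of the free line.
Moreover, $x(\tau)+t\tau$ is stationary. By Lemma~\ref{lem:free},
\[
y_j\ge x=f_{j,t}+\gamma_j\qquad\text{for some }\gamma_j\ge\gamma_{j-1}.
\]

\emph{Upper bound.} Fix $\eps>0$. We claim that there is $K$ such that
\begin{equation}\label{eq:harmless}
y^{l-1}_{j-1}(\sigma)\wedge0\le x^{l+1}(\sigma)+\eps
\qquad\text{for all }l\ge K,\ \sigma\le0 .
\end{equation}
For $\sigma\ge-3\sqrt{l/t}$ this follows from \eqref{eq:obstacle}, \eqref{eq:U} and
$\gamma_{j-1}\le\gamma_j$. For earlier $\sigma$ it holds because
$x^{l+1}(\sigma)\ge x^{l+1}(-3\sqrt{l/t})$, which is positive for large $l$.

Suppose that for some integer $T$, some $k\ge K$ and some $\tau\in[-T,0]$,
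\begin{equation}\label{eq:violate}
y^k_j(\tau)\wedge0>x^{[T],k}(\tau)+\eps .
\end{equation}
The two particles agree at time $-T$, so $x^{[T],k}$ has jumped since then. Thus
$x^{[T],k}(\tau)=x^{[T],k+1}(\sigma)+d$ for a point $(\sigma,d)\in\Pi^k_j$. Also
$y^k_j(\tau)\le\ell^k_j(\sigma)+d$, and therefore
\[
\ell^k_j(\sigma)\wedge0>x^{[T],k+1}(\sigma)+\eps .
\]
By \eqref{eq:harmless} and $x\le x^{[T]}$, the term $y^{k-1}_{j-1}$ in $\ell^k_j$
does not satisfy this inequality. So $y^{k+1}_j$ does, that is,
\eqref{eq:violate} holds at $(k+1,\sigma)$.

Repeating the argument produces an infinite chain in $[-T,0]$. Its weight up to
level $m$ is at most $x^{[T],k}(\tau)-x^{m+1}(0)=O(\sqrt m)$, which contradicts
Lemma~\ref{lem:chains}(a). Hence \eqref{eq:violate} never holds.

Letting $T\to\infty$, we get $y^k_j(0)\le x^k(0)+\eps$ for all large $k$. Together
with the lower bound, this shows that line $j$ has height $\gamma_j$.
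\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:waves}(3)]
Let $\nu$ be a travelling wave. By Proposition~\ref{prop:heights}, $\nu$-almost
every array $z$ has heights $\gamma(z)$. Integrating part (2) over $z$ gives
$\nu=\int\nu_{\gamma(z)}\,\nu(dz)$. In any such representation the mixing measure
is the law of the heights under $\nu$, so it is unique.
\end{proof}

\section{Root operators and reflected Brownian motions}

In this section we prove Theorems~\ref{thm:path} and \ref{thm:pathlimit} and
Corollary~\ref{cor:SH}.

\subsection{Elementary operator}

For $k\le n$ and $s\le u$, put
\[
W_{k,n}(s,u)=\min\Bigl\{\sum_{i=k}^n\bigl(B_i(s_i)-B_i(s_{i-1})\bigr):\
s=s_{k-1}\le s_k\le\dots\le s_n=u\Bigr\}.
\]
Then $X_n(u)=W_{1,n}(0,u)$. In the notation of \eqref{eq:root} let $e=\beta-m$, so
that $e(t)=d$. Primes denote quantities after the application of $R^d_k$.

\begin{lemma}\label{lem:pitman}
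For $0\le s\le u\le t$,
\[
W'_{k,k+1}(s,u)=W_{k,k+1}(s,u),\qquad
W'_{k,k}(s,u)=W_{k,k}(s,u)\wedge\bigl(W_{k,k+1}(s,u)+e(u)\bigr).
\]
Consequently $X'_n=X_n$ for $n\ne k$, and $X'_k=X_k\wedge(X_{k+1}+e)$.
\end{lemma}

\begin{proof}
Let $\mu=\min_{[s,u]}\beta$. Then $W_{k,k+1}(s,u)=B_{k+1}(u)-B_k(s)+\mu$ and
$m(s)=\mu\wedge m(u)$. Since $\beta'=\beta-2m+2m(0)$, the first identity is
equivalent to
\[
\min_{[s,u]}(\beta-2m)=\mu-m(s)-m(u).
\]
If $\mu\ge m(u)$, then $m$ is constant on $[s,u]$ and this is clear. If
$\mu<m(u)$, then the right-hand side is $-m(u)$. In this case
$\beta-2m\ge-m\ge-m(u)$ on $[s,u]$, with equality at the last point where
$\beta=m(u)$.

The second identity follows from the two formulas
\[
W'_{k,k}(s,u)=W_{k,k}(s,u)+0\wedge(\mu-m(u)),\qquad
W_{k,k+1}(s,u)+e(u)=W_{k,k}(s,u)+\mu-m(u).
\]
The claims about $X$ follow by minimizing over the times at which a path enters
and leaves the rows $k$ and $k+1$.
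\end{proof}

\subsection{Sweep on trajectories}

Let the rows be defined on $[0,\infty)$, and let $B_k$ have a larger drift than
$B_{k+1}$. Define $R_k$ as in \eqref{eq:root}, but with
$m(s)=\inf_{r\ge s}\beta(r)$. For every $t$, its restriction to $[0,t]$ is $R^d_k$
with $d=e(t)$, and $e(t)$ depends only on the increments after time $t$.

\begin{proof}[Proof of Theorem~\ref{thm:path}]
Apply $R_1,R_2,\dots$ in this order, and let $e_k$ be the function $e$ of the
$k$-th step. Each row is changed at most twice, so the result is well defined.

By Proposition~\ref{prop:burke}, the rows remain independent Brownian motions, and
each step exchanges two drifts. Before step $k$, the rows $k$ and $k+1$ have
drifts $0$ and $-k\alpha$. In the end, row $k$ has drift $-k\alpha$. Adding one
function to all rows adds it to all $X_k$, so the new reflected system has the law
in (1). By Lemma~\ref{lem:pitman}, step $k$ changes only $X_k$, and it replaces
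$X_k$ by $X'_k$.

For (2), apply Proposition~\ref{prop:burke} to the increments after time $t$.
Suppose that before step $k$ these increments are independent of the initial rows
on $[0,t]$ and of $e_1(t),\dots,e_{k-1}(t)$. Then $e_k(t)$ is exponential with
rate $k\alpha$, and it is independent both of these variables and of the new
increments after time $t$. This completes the induction.
\end{proof}

The map can be iterated, since the differences of the drifts are the same in every
sweep. The induction above continues through all sweeps. Thus on $[0,t]$ each
sweep applies $R^d_1,R^d_2,\dots$ with new independent exponential variables $d$
of rates $\alpha,2\alpha,\dots$. As before, we take these variables from the
processes $\Pi^k_1$.

\subsection{The limit $\alpha\to0$}

\begin{proof}[Proof of Theorem~\ref{thm:pathlimit}, construction and parts (1), (2)]
Fix $T$. For an integer $C$ put $D_l=C\sqrt{\log(l+1)}$, and keep only the points
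$(\sigma,d)\in\Pi^l_1$ with $d\le D_l$. On level $l$ they occur at rate $lD_l$.
Trace backward from time $T$ the kept points that can influence the first $K$
rows. The highest level reached increases by one after independent exponential
waiting times of rates $lD_l$. Since $\sum_l1/(lD_l)=\infty$, only finitely many
points are involved. Applying $R^d_l$ at the kept points therefore defines a
Markov process $B^{C,\tau}$.

Now run the sweeps from the rows $B_k(s)-(k-1)\alpha s$. Before a step on a level
$l\le1/\alpha$, the difference $\beta$ of the two rows is a Brownian motion with
variance $2$ and drift $l\alpha\le1$. Hence $\beta(t)-\min_{[0,t]}\beta$ is
stochastically at most $t+|Z|$, where $Z$ is centered Gaussian with variance $2t$.
The variable $d$ is independent of $\beta$, and its density is at most $l\alpha$.
There are at most $T/\alpha$ sweeps. So the probability that some step on a level
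$l\le1/\alpha$ acts nontrivially with $d>D_l$ is at most
\[
\eps(C)=T\sum_{l\ge1}l\,\E\bigl(t+|Z|-D_l\bigr)^+ .
\]
By the Gaussian tail bound, $\eps(C)$ is finite for large $C$ and summable in $C$.

Suppose that no such step occurs. Take $\alpha$ so small that the points
influencing the first $K$ rows lie below level $1/\alpha$, and that the kept
points on these levels and the next one fall into different sweeps. Then the
sweeps and $B^{C,\tau}$ compute the first $K$ rows by the same finite sequence of
operators. These operators are continuous, and the initial rows converge as
$\alpha\to0$. Therefore, for any $\delta>0$ and any finite set of times $\tau\le T$,
\[
\limsup_{\alpha\to0}\PP\bigl(\text{the first $K$ rows of the sweeps and of
$B^{C,\tau}$ differ by more than }\delta\bigr)\le\eps(C).
\]
It follows that $B^{C,\cdot}$ and $B^{C+1,\cdot}$ differ somewhere on $[0,T]$ with
probability at most $\eps(C)+\eps(C+1)$.

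By Borel--Cantelli, $B^{C,\tau}$ on $[0,T]$ does not depend on $C$ for large $C$.
Call the result $B^\tau$. Every point of the noise is kept for large $C$, so
$B^\tau$ follows the stated rule. It is Markov, because the same procedure
recovers $B^{\tau+\tau'}$ from $B^\tau$ and the later noise. The last display shows
that the sweeps converge to it.

After $r$ sweeps the rows are independent Brownian motions with drifts
$-(r+k-1)\alpha$, which gives (1). By Lemma~\ref{lem:pitman}, a point
$(\sigma,d)\in\Pi^k_1$ replaces $X_k(t)$ by $X_k(t)\wedge(X_{k+1}(t)+d)$ and does
not change the other $X_n(t)$. So $\tau\mapsto X^\tau(t)$ solves \eqref{eq:dyn} for
the first line, and uniqueness gives (2) for $s=t$. For $s<t$, the restriction of
the sweeps to $[0,s]$ has the law of the sweeps with horizon $s$. This property
passes to the limit, and (2) follows.
\end{proof}

\subsection{The first row}

\begin{proof}[Proof of Theorem~\ref{thm:pathlimit}(3)]
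We work on $[0,\infty)$ with $\alpha>0$ and the initial drifts $-(k-1)\alpha$.
Consider any finite sequence of operators $R_k$ with $k\le r$ that brings the
drift $-r\alpha$ to the first position. We claim that the resulting first row $b_r$
does not depend on the sequence.

By Lemma~\ref{lem:pitman}, these operators preserve $W_{1,r+1}$. In the final
arrangement the first row has the smallest drift among the first $r+1$ rows. By
the law of large numbers, for fixed $s$ and large $u$ a minimizing path for
$W_{1,r+1}(0,u)$ stays in the first row until time $s$. Hence
\[
b_r(s)=\lim_{u\to\infty}\bigl(W_{1,r+1}(0,u)-W_{1,r+1}(s,u)\bigr),
\]
which proves the claim. The first row after $r$ sweeps depends only on the steps
$1,\dots,r+1-i$ of the $i$-th sweep, $i=1,\dots,r$. These steps form such a
sequence, so this row equals $b_r$.

Let $r_1<\dots<r_n$. Starting from the initial rows, bring the drift $-r_1\alpha$ to
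position $1$, then bring $-r_2\alpha$ to position $2$, and so on. By
Proposition~\ref{prop:burke}, the first $n$ rows $h_1,\dots,h_n$ obtained in this
way are independent Brownian motions with drifts $-r_i\alpha$. The rows
$h_1,\dots,h_i$ are final after the $i$-th stage, and up to that stage only
operators $R_k$ with $k\le r_i$ are used. Continuing from there with
$R_{i-1},\dots,R_1$, we get
\[
b_{r_i}=\tilde\Psi\bigl(h_1,\tilde\Psi(h_2,\dots,\tilde\Psi(h_{i-1},h_i)\dots)\bigr),
\]
where
\[
\tilde\Psi(f,g)(s)=f(s)+\sup_{r\ge s}(g-f)(r)-\sup_{r\ge0}(g-f)(r)
\]
is the first output of the elementary operator.

The substitution $x=-s$ turns $\tilde\Psi$ into $\Psi$. Comparing with
\eqref{eq:SH}, we see that the functions $b_r(s)$ have the joint law of
$2^{-1/2}\mathcal G_{r\alpha/\sqrt2}(-s)$. Letting $\alpha\to0$ along reciprocals of
factorials proves (3) for rational $\tau$. Both sides are monotone in $\tau$ and
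have continuous means, so the identity extends to all $\tau\ge0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:SH}]
The minimum in the statement is $y^1_1(\tau)$ for the solution started at time
$-T$ from an array with first line $tT-2\sqrt{kt}$. By
Proposition~\ref{prop:pullback}, it converges to $g^1_1(\tau)$.

Since $X^\tau_1=B^\tau_1$, parts (2) and (3) of Theorem~\ref{thm:pathlimit} give the
identity in law for $\xi\ge0$. After adding $2\xi t$, both processes are
stationary in $\xi$. For $Y$ this is Proposition~\ref{prop:pullback}, and for
$\mathcal G$ it is clear from \eqref{eq:SH}. Hence the identity holds for all
$\xi\in\R$.
\end{proof}

\end{document}
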